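\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Isom}{Isom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{t:main}}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{ex}{Example}

\title{A short proof of completeness for \\ twisted Gieseker bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple and simply connected group. Solis enlarged the stack of $G$-bundles on a family of curves acquiring a node to a stack of bundles on twisted modifications. He used an embedding of the loop group to show that this stack satisfies the existence part of the valuative criterion. We prove his theorem without the geometry of loop groups. Away from finitely many smooth points, the bundle to be extended is isomorphic to one that does not depend on the parameter, and a bundle on a regular surface extends across a closed point. The argument applies to every complete discrete valuation ring and never inserts a new component.
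\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a short proof that the stack $\cX_G$ of twisted Gieseker bundles, defined by Solis in \cite{Solis}, is complete. That is, a family of such bundles over a punctured disc can be filled in after a finite base change.

We begin with some history. In 1984 Gieseker \cite{Gieseker} degenerated the moduli space of rank two bundles by allowing a chain of projective lines to replace the node of a curve. Nagaraj and Seshadri \cite{NS} treated higher rank in 1999, and Kausz \cite{Kausz} treated the stack of all vector bundles in 2005. Martens and Thaddeus \cite{MT} then used equivariant bundles on chains to compactify reductive groups. In 2013 Solis combined such chains with twisted nodes to define $\cX_G$. His proof of completeness passes from equivariant bundles to parahoric torsors, computes the automorphisms of bundles on chains, and matches the resulting homogeneous spaces with orbits in his embedding of the loop group \cite{SolisLoop}.

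Other moduli problems of this kind have appeared since. Balaji \cite{Balaji} constructed a degeneration by Gieseker torsors. Di Lorenzo and Inchiostro \cite{DI} proved that limits exist for twisted maps to a class of quotient stacks that includes $BG$. In 2026 Halpern-Leistner, Fernandez Herrero, Inchiostro and Stephens \cite{HHIS} introduced a variant of twisted curves with $SL_N$-bundles in view. For $\cX_G$ itself we know of no proof other than the original one.

Our method comes from a second line of work, on uniformization. In 1967 Harder \cite{Harder} showed, for simply connected semisimple $G$, that a generically trivial $G$-bundle on a smooth affine curve is trivial. This was extended to families by Drinfeld and Simpson \cite{DS}, to parahoric group schemes by Heinloth \cite{HeinlothU}, and to singular curves by Belkale and Fakhruddin \cite{BF}. Solis \cite{SolisNodal} gave a direct argument for nodal curves. On a smooth curve, uniformization is a standard way to find limits of bundles; see for instance \cite{HeinlothS}.

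What we add is that the same mechanism works on all of $\cX_G$. Let $S=\Spec\C[[s]]$, and let $C_S$ be a regular surface, projective over $S$, whose generic fiber is a smooth curve and whose special fiber $C_0$ has one node $p$. Let $G$ be simple and simply connected. The case $R=\C[[s]]$ of the following statement is \cite[Theorem 5.4]{Solis}.

\begin{mainthm}
Let $R$ be a complete discrete valuation ring with fraction field $K$, and let $f$ and $h^*$ make the right square below commute. Then for some finite extension $K'$ of $K$, with $R'$ the integral closure of $R$ in $K'$, there is an arrow $h$ for which the whole diagram commutes.
\[
\xymatrix@C=3em{
\Spec K' \ar[r]\ar[d] & \Spec K\ar[d]\ar[r]^{h^*} & \cX_G(C_S)\ar[d]\\
\Spec R' \ar@{-->}[urr]^(.3){h}\ar[r] & \Spec R\ar[r]_f & S
}
\]
\end{mainthm}

An object of $\cX_G(C_S)$ is a twisted curve, obtained by replacing $p$ with a chain of orbifold lines, together with an \emph{admissible} $G$-bundle. Admissibility depends only on the restriction of the bundle to a closed substack $Z$ lying over $p$, and the permitted restrictions are defined over $\C$.

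The proof has three steps. Let $P$ be the bundle given over $K$. First, we choose an admissible bundle $Q$ over $R$, trivial or constant, that is isomorphic to $P$ along $Z$. Second, we show that $P$ and $Q$ are then isomorphic over $\overline K$ away from a set $D$ of smooth points, which we may prescribe in advance. Third, we glue $P$ to the restriction of $Q$ to the complement of $D$. The result is defined except at finitely many regular points of a surface, so it extends. It is admissible because it equals $Q$ near $Z$.

The second step is Proposition \ref{p:compare}. Its closest predecessors are \cite[\S2]{BF} and \cite[Lemmas 3.1 and 3.2]{SolisNodal}, where root subgroups are used to adjust a trivialization at the singular points of an ordinary curve. We borrow that idea. A bundle need not be trivial near a twisted node, so we compare two bundles instead of trivializing one. Apart from basic facts on algebraic groups and twisted curves, the only result quoted without proof is Steinberg's theorem on generic triviality. From \cite{Solis} we take only the definitions.

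Limits in $\cX_G$ are not unique, and ours generally differs from the one constructed in \cite{Solis}. Remark \ref{r:scope} discusses the difference. The algebraicity of $\cX_G$ and the structure of its boundary form a separate theorem in \cite{Solis}, which we neither use nor reprove.

Section \ref{s:notation} fixes notation and Section \ref{s:facts} collects three standard facts. Section \ref{s:twisted} treats bundles on twisted curves, first over a field and then over a valuation ring. Section \ref{s:main} recalls the definition of $\cX_G(C_S)$ and proves the theorem.

\section{Conventions and notation}\label{s:notation}

All schemes and stacks are over $\C$, and a subscript denotes base change. The letter $\Omega$ stands for an algebraically closed field containing $\C$.

\subsection{Groups}
The group $G$ is connected, simple and simply connected over $\C$, with a maximal torus $T$ of dimension $r$. Each root $\alpha$ has a root homomorphism $x_\alpha\colon\mathbb{G}_a\to G$. The vertices of the Weyl alcove are $\eta_0=0,\eta_1,\dots,\eta_r\in\hom(\Gm,T)\otimes\Q$. We let $k$ be the least positive integer such that every $k\eta_i$ is a co-character.

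\subsection{Bundles and quotient stacks}
For $G$-bundles $P$ and $Q$, the space $\Isom(P,Q)$ is smooth and affine over the base. A $G$-bundle on $[Y/\mu_m]$ is a $\mu_m$-equivariant $G$-bundle on $Y$. For $Y=\Spec\Omega$ it is classified by a conjugacy class of homomorphisms $\mu_m\to G_\Omega$, called its \emph{equivariant structure}.

Our curves and bundles are finitely presented. So a bundle, or an isomorphism of curves or bundles, that is defined over a directed union of rings is defined over one of those rings.

\subsection{Curves}\label{s:curves}
The family $C_S\to S$ is as in the introduction, with connected geometric fibers. Its completed local ring at $p$ is $\C[[x,y]]$, with $s=xy$.

A \emph{twisted curve} \cite{AV} is a proper flat Deligne--Mumford stack whose coarse space is a family of connected nodal curves. It agrees with its coarse space away from the nodes. At a node it is \'etale locally $[\{uv=t\}/\mu_m]$, where $t$ is a function on the base and $\zeta(u,v)=(\zeta u,\zeta^{-1}v)$. We call $m$ the \emph{order} of the node. Over $\Omega$, a twisted curve is determined up to isomorphism over its coarse space by the orders of its nodes \cite[\S1]{Olsson}.

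A twisted curve over $\Omega$ has one formal \emph{branch} at each smooth closed point and two at each node. A branch has the form $b=[\Spec\Omega[[u]]/\mu_m]$, with $m=1$ at a smooth point. Its \emph{center} is $[\Spec\Omega/\mu_m]$. Its generic point is the spectrum of the field $F_b=\Omega((u^m))$.

Let $C_n\to C_0$ be the curve obtained by inserting a chain of $n$ projective lines at $p$. Let $C_{n,[k]}$ be the twisted curve with coarse space $C_n$ whose nodes $p_0,\dots,p_n$ all have order $k$. Finally, let $C_{S,[k]}$ be the twisted curve over $S'=\Spec\C[[s^{1/k}]]$ with coarse space $C_{S'}$ and with chart $[\Spec\C[[u,v]]/\mu_k]$ at $p$, where $u^k=x$, $v^k=y$ and $uv=s^{1/k}$. Its special fiber is $C_{0,[k]}$.

\section{Standard facts about $G$-bundles}\label{s:facts}

\subsection{Completeness}
Following \cite[\S3.1]{Solis}, a morphism of stacks is \emph{complete} if it has the lifting property of Theorem \ref{t:main}. No uniqueness is required. The next example is not needed in the proof, but it shows how we use this freedom.

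\begin{ex}\label{e:cubic}
Let $C_0$ be a nodal cubic, $q\in C_0$ a smooth point and $R=\C[[t]]$. Let $L$ be the degree zero line bundle on $(C_0)_K$ with gluing parameter $t$ at the node. It has no limit as a line bundle on $C_0$, but the $SL_2$-bundle $L\oplus L^{-1}$ does have a limit.

Indeed, $L(q)$ and $L^{-1}(q)$ each have a section that vanishes at one smooth point. The two points differ because $L^2$ is nontrivial. This gives an exact sequence
\[
0\to\cO(-q)\to L\oplus L^{-1}\to\cO(q)\to0,
\]
with a class $e\in H^1(C_0,\cO(-2q))\otimes K$. The class $t^{2N}e$ defines an isomorphic $SL_2$-bundle. For large $N$ it lies in $H^1(C_0,\cO(-2q))\otimes R$, and so defines a bundle on $(C_0)_R$.
\end{ex}

\subsection{Generic triviality and approximation}
The function field of a curve over $\Omega$ is perfect, and has cohomological dimension at most one by Tsen's theorem. A torsor under a connected linear group over such a field is trivial \cite[Theorem 1.9]{Steinberg}. We use this in the following form.

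\begin{thm}[Steinberg]\label{t:steinberg}
A $G$-bundle on a smooth curve over $\Omega$ is trivial outside finitely many closed points.
\end{thm}

A \emph{puncture} of a smooth affine curve $V$ is a point $b$ of its smooth completion that is not in $V$. Let $F_b$ be the completed local field at $b$. Its valuation makes $G(F_b)$ a topological group. The next lemma is the elementary split case of strong approximation; compare \cite{Harder}.

\begin{lemma}\label{l:approx}
Let $V=\Spec A$ be a smooth affine curve over $\Omega$. Let $\Sigma$ be a set of punctures that omits at least one puncture of each connected component. Then $G(A)$ has dense image in $\prod_{b\in\Sigma}G(F_b)$.
\end{lemma}

\begin{proof}
The curve $V\cup\Sigma$ is affine, so on it the map $\cO(N\Sigma)\to\cO(N\Sigma)/\cO(-N\Sigma)$ is surjective on global sections for every $N\ge0$. Hence $A$ has dense image in $\prod_bF_b$. The closure of the image of $G(A)$ is therefore a subgroup that contains $\prod_bx_\alpha(F_b)$ for every root $\alpha$.

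It remains to recall that for any field $F\supset\C$ the groups $x_\alpha(F)$ generate $G(F)$. By the case of $SL_2$, the subgroup they generate contains lifts of the simple reflections and the groups $\alpha^\vee(F^\times)$. The latter generate $T(F)$ because $G$ is simply connected. The Bruhat decomposition now gives all of $G(F)$.
\end{proof}

\subsection{Extension across points}
The following is a case of \cite[Th\'eor\`eme 6.13]{CTS}. We include the usual proof.

\begin{lemma}\label{l:purity}
Let $X$ be a regular noetherian scheme of dimension two, and let $j\colon U\to X$ be the complement of finitely many points of codimension two. Every $G$-bundle on $U$ extends to $X$.
\end{lemma}

\begin{proof}
Choose an embedding $G\subset GL_N$. Extend the associated vector bundle to a coherent sheaf on $X$ and take the double dual. This sheaf is reflexive, hence locally free; let $Y$ be its frame bundle. The given $G$-bundle is a section of $Y/G\to X$ over $U$. Since $G$ is reductive, $GL_N/G$ is affine, so $Y/G\to X$ is affine. The section extends because $j_*\cO_U=\cO_X$.
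\end{proof}

\section{Bundles on twisted curves}\label{s:twisted}

\subsection{A fixed curve}
We compare two bundles first on a single branch and then on a whole curve.

\begin{lemma}\label{l:branch}
Let $P$ and $Q$ be $G$-bundles on $b=[\Spec\Omega[[u]]/\mu_m]$, and let $\phi$ be an isomorphism between their restrictions to the center. Suppose both are trivialized over $F_b$, so that isomorphisms $P\to Q$ over $F_b$ are elements of $G(F_b)$. Those which extend to $b$ and restrict to $\phi$ at the center form a nonempty open subset $N_b\subset G(F_b)$.
\end{lemma}

\begin{proof}
Regard $P$ and $Q$ as equivariant bundles on $\Spec\Omega[[u]]$. Then $\phi$ is an invariant section of $\Isom(P,Q)$ modulo $u$. Suppose it has been lifted to an invariant section modulo $u^j$. By smoothness, the lifts of that section modulo $u^{j+1}$ form a nonempty affine space over $\Omega$, on which $\mu_m$ acts by affine maps. The barycenter of any orbit is an invariant lift. In the limit we obtain an invariant section over $\Omega[[u]]$, so $N_b$ is nonempty.

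Now trivialize $P$ and $Q$ over $\Omega[[u]]$, ignoring the action. In these trivializations $\phi$ is an element of $G(\Omega)$, and $g\in G(F_b)$ becomes $g_1gg_2$ for fixed $g_1,g_2\in G(\Omega((u)))$. An extension of $g$ over $\Omega[[u]]$ is automatically equivariant, because it is so over $\Omega((u))$. Thus $g\in N_b$ exactly when $g_1gg_2$ lies in $G(\Omega[[u]])$ and reduces to $\phi$ modulo $u$. This is an open condition.
\end{proof}

\begin{prop}\label{p:compare}
Let $\cC$ be a twisted curve over $\Omega$, and let $Z\subset\cC$ be a reduced closed substack containing all the nodes. Let $D\subset\cC-Z$ be a finite set of closed points that meets every irreducible component not contained in $Z$. If two $G$-bundles $P$ and $Q$ on $\cC$ are isomorphic on $Z$, then they are isomorphic on $\cC-D$.
\end{prop}

\begin{proof}
Fix an isomorphism $\phi\colon P|_Z\to Q|_Z$ and put $V=\cC-Z-D$. This is an ordinary smooth curve, and each of its connected components has a puncture in $D$. In particular $V=\Spec A$ is affine. By Theorem \ref{t:steinberg}, $P$ and $Q$ are trivial outside finitely many closed points of $V$. Add these points to $Z$, and choose $\phi$ arbitrarily at them. We can then fix trivializations of $P$ and $Q$ on $V$. They identify isomorphisms $P|_V\to Q|_V$ with elements of $G(A)$.

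Let $\Sigma$ be the set of punctures of $V$ that are not in $D$. These correspond to the branches $b$ of $\cC$ that are centered in $Z$ but not contained in $Z$. For each of them, Lemma \ref{l:branch} applied to $\phi$ gives a nonempty open set $N_b\subset G(F_b)$. By Lemma \ref{l:approx}, some $g\in G(A)$ lies in every $N_b$.

We claim that $g$ and $\phi$ fit together to an isomorphism on $\cC-D$. Let $U\to\cC-D$ be an \'etale chart on which $P$ and $Q$ are trivial. Then $U$ is an ordinary nodal curve. Using $\phi$ on the components that lie over $Z$ and $g$ on the others, we get a rational map from $U$ to the affine variety $G$. It is regular over $V$. At a closed point over $Z$ it is regular along each branch, and on each branch it takes the value prescribed by $\phi$. A rational function on a nodal curve is regular if it is regular on all branches and its two values at each node agree. So the map is regular on $U$. These isomorphisms agree generically on overlaps of charts, hence everywhere, and they descend to $\cC-D$.
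\end{proof}

\subsection{Curves over a valuation ring}

\begin{prop}\label{p:glue}
Let $\cC$ be a twisted curve over a discrete valuation ring $R$ with fraction field $K$, and let $D$ be a finite union of sections of its smooth locus. Let $P$ be a $G$-bundle on $\cC_K$ and $Q$ a $G$-bundle on $\cC$. If they are isomorphic on $\cC_K-D_K$, then $P$ extends to a $G$-bundle on $\cC$ that is isomorphic to $Q$ on $\cC-D$.
\end{prop}

\begin{proof}
Glue $P$ and $Q|_{\cC-D}$ to a bundle on the open substack $\cC_K\cup(\cC-D)$. The complement of this substack consists of the closed points of $D$. These are points of codimension two in the smooth locus of $\cC\to\Spec R$, which is a regular scheme of dimension two. The bundle extends across them by Lemma \ref{l:purity}.
\end{proof}

\section{Completeness for twisted Gieseker bundles}\label{s:main}

\subsection{The moduli problem}
We recall the definitions of \cite[\S5]{Solis}. Let $B$ be an $S$-scheme. A \emph{modification} is a flat curve $C'_B$ over $B$ with a finitely presented projective map to $C_B$. This map is an isomorphism where $s\ne0$, and its geometric fibers where $s=0$ have the form $(C_n)_\Omega\to(C_0)_\Omega$. A modification is \emph{local} if it is induced from Gieseker's versal deformation of some $C_n$, taken modulo the torus that scales the chain. We construct only two modifications: $C_B$ itself and, when $s=0$ on $B$, the product $C_n\times B$. Both are local. The first is the case $n=0$, and the second comes from the closed point of the versal deformation.

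An object of $\cX_G(C_S)$ over $B$ is a pair $(\cC,P)$. Here $\cC$ is a twisted curve with nodes of order $k$ whose coarse space is a local modification, and $P$ is an admissible $G$-bundle on $\cC$. Isomorphisms of pairs are taken over $C_B$.

Admissibility is a condition on the singular geometric fibers. By \S\ref{s:curves}, such a fiber is isomorphic over $(C_0)_\Omega$ to some $(C_{n,[k]})_\Omega$. The condition is that there be distinct indices $i_0,\dots,i_n\in\{0,\dots,r\}$ such that the equivariant structure at $p_j$ is $k\eta_{i_j}|_{\mu_k}$. (In \cite{Solis} the vertices are regarded as the vectors $(1,\eta_i)$, so the linear independence required there means distinctness.)

A stricter condition is used in \cite[\S4.2]{Solis}. There the restriction to the whole chain is the split bundle $E(\eta_{i_0},\dots,\eta_{i_n})$, which is induced from the $\Gm$-equivariant $T$-bundle on a chain of lines with weights $k\eta_{i_j}$ at the fixed points.

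We treat both versions at once. For a geometric fiber $\cC_\Omega$, let $Z(\cC_\Omega)$ be the reduced union of the nodes in the first version, and the reduced preimage of $p$ in the second. It is empty if the fiber is smooth. Put $Z_n=Z(C_{n,[k]})$. In either version there are sets $\cE_n$ of $G$-bundles on $Z_n$, defined over $\C$, with the following properties.
\begin{itemize}
\item[(A1)] A bundle $P$ on a singular geometric fiber is admissible if and only if the fiber can be identified over $(C_0)_\Omega$ with some $(C_{n,[k]})_\Omega$ so that $P|_{(Z_n)_\Omega}\cong E_\Omega$ for some $E\in\cE_n$.
\item[(A2)] The set $\cE_0$ contains the trivial bundle, which corresponds to the vertex $\eta_0$.
\end{itemize}
Nothing else about admissibility will be used.

\subsection{The completeness statement}

\begin{thm}\label{t:main}
Let $R$ be a complete discrete valuation ring with fraction field $K$, let $f\colon\Spec R\to S$ be a morphism, and let $h^*\colon\Spec K\to\cX_G(C_S)$ be a morphism over $S$. Then for some finite extension $K'$ of $K$, with $R'$ the integral closure of $R$ in $K'$, the pullback of $h^*$ to $\Spec K'$ extends to a morphism $h\colon\Spec R'\to\cX_G(C_S)$ over $S$.
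\end{thm}

\begin{proof}
Write $h^*=(\cC',P)$ and let $\Omega$ be an algebraic closure of $K$. The integral closure of $R$ in a finite extension of $K$ is again a complete discrete valuation ring, so we make such extensions without changing notation.

We first find an object $(\cC,Q)$ of $\cX_G(C_S)$ over $R$, an identification $\cC_K=\cC'$ over $C_K$, and a finite union $D$ of sections of the smooth locus of $\cC$, such that
\begin{itemize}
\item[(a)] $P_\Omega$ and $Q_\Omega$ are isomorphic on $Z(\cC_\Omega)$;
\item[(b)] $D$ avoids $Z$ in every geometric fiber;
\item[(c)] $D_\Omega$ meets every irreducible component of $\cC_\Omega$ not contained in $Z(\cC_\Omega)$.
\end{itemize}

Suppose $f^*s\ne0$. Then $\cC'=C_K$ is smooth and geometrically irreducible. Adjoin a $k$th root of $f^*s$, so that $f$ lifts to $S'$, and let $\cC$ be the pullback of $C_{S,[k]}$. Let $Q$ be the trivial bundle, which is admissible by (A2). By Hensel's lemma a smooth point of $C_0$ lifts to a section of $C_S\to S$; let $D$ be its pullback. Then (b) and (c) hold, and (a) is vacuous.

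Suppose $f^*s=0$. By (A1) we can identify $\cC'_\Omega$ with some $(C_{n,[k]})_\Omega$ so that there is an isomorphism $P_\Omega|_{(Z_n)_\Omega}\cong E_\Omega$ with $E\in\cE_n$. After a finite extension, the identification of curves is defined over $K$. The bundle $P_\Omega$ and its isomorphism with $E$ along $Z_n$ are defined over a finitely generated $\C$-subalgebra of $\Omega$. Specializing at a $\C$-point of this subalgebra gives a $G$-bundle $Q_0$ on $C_{n,[k]}$ with $Q_0|_{Z_n}\cong E$. Let $D_0$ consist of one closed point outside $Z_n$ on each component of $C_{n,[k]}$ not contained in $Z_n$. Take $\cC$, $Q$ and $D$ to be the base changes of $C_{n,[k]}$, $Q_0$ and $D_0$ from $\C$ to $R$. Then $Q$ is admissible by (A1), and (a), (b), (c) hold.

In both cases, (a), (b), (c) and Proposition \ref{p:compare} give an isomorphism $P_\Omega\cong Q_\Omega$ on $\cC_\Omega-D_\Omega$. After a finite extension it is defined over $K$. By Proposition \ref{p:glue}, $P$ extends to a $G$-bundle $\overline P$ on $\cC$ that is isomorphic to $Q$ on $\cC-D$. By (b) and (A1), $\overline P$ is admissible because $Q$ is. The pair $(\cC,\overline P)$ is the required morphism $h$.
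\end{proof}

\begin{rmk}
When $f^*s=0$, the limit lives on the same twisted curve as $h^*$ and has the same indices $(i_0,\dots,i_n)$. Thus each stratum of the special fiber is complete by itself. In particular the theorem is unaffected by any convention about the order in which the vertices may occur along the chain.
\end{rmk}

\begin{rmk}\label{r:scope}
The proof works for any $k\ge1$ and any sets $\cE_n$ satisfying (A2), with (A1) taken as the definition of admissibility. With $k=1$ and $\cE_n=\emptyset$ for $n>0$, it shows that the stack $\cM_G(C_S)$ of ordinary $G$-bundles is already complete over $S$. This case can also be deduced from \cite[Theorem 1.4]{BF} and the ind-properness of the affine Grassmannian.

So, for our groups, the assertion in \cite[\S3]{Solis} that $\cM_G(C_0)$ is not complete holds only in a finer sense than the one defined there. A limit on $C_0$ can fail to exist once its pullback to the normalization is prescribed. In Example \ref{e:cubic} no limit has trivial pullback, since the trace $t+t^{-1}$ of the gluing map has a pole. Chains and twisted nodes are needed for finer questions of this kind, which Theorem \ref{t:main} does not address.
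\end{rmk}

\begin{thebibliography}{99}

\bibitem{AV} D. Abramovich and A. Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. 15 (2002), 27--75.

\bibitem{Balaji} V. Balaji, \emph{Torsors on semistable curves and degenerations}, Proc. Indian Acad. Sci. Math. Sci. 132 (2022), article 27.

\bibitem{BF} P. Belkale and N. Fakhruddin, \emph{Triviality properties of principal bundles on singular curves}, arXiv:1509.06425.

\bibitem{CTS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{Fibr\'es quadratiques et composantes connexes r\'eelles}, Math. Ann. 244 (1979), 105--134.

\bibitem{DI} A. Di Lorenzo and G. Inchiostro, \emph{Degenerations of twisted maps to algebraic stacks}, arXiv:2210.03806.

\bibitem{DS} V. G. Drinfeld and C. Simpson, \emph{$B$-structures on $G$-bundles and local triviality}, Math. Res. Lett. 2 (1995), 823--829.

\bibitem{Gieseker} D. Gieseker, \emph{A degeneration of the moduli space of stable bundles}, J. Differential Geom. 19 (1984), 173--206.

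\bibitem{HHIS} D. Halpern-Leistner, A. Fernandez Herrero, G. Inchiostro and S. Stephens, \emph{Alternative moduli of twisted curves}, arXiv:2610.30069.

\bibitem{Harder} G. Harder, \emph{Halbeinfache Gruppenschemata \"uber Dedekindringen}, Invent. Math. 4 (1967), 165--191.

\bibitem{HeinlothS} J. Heinloth, \emph{Semistable reduction for $G$-bundles on curves}, J. Algebraic Geom. 17 (2008), 167--183.

\bibitem{HeinlothU} J. Heinloth, \emph{Uniformization of $\mathcal{G}$-bundles}, Math. Ann. 347 (2010), 499--528.

\bibitem{Kausz} I. Kausz, \emph{A Gieseker type degeneration of moduli stacks of vector bundles on curves}, Trans. Amer. Math. Soc. 357 (2005), 4897--4955.

\bibitem{MT} J. Martens and M. Thaddeus, \emph{Compactifications of reductive groups as moduli stacks of bundles}, Compos. Math. 152 (2016), 62--98.

\bibitem{NS} D. S. Nagaraj and C. S. Seshadri, \emph{Degenerations of the moduli spaces of vector bundles on curves II}, Proc. Indian Acad. Sci. Math. Sci. 109 (1999), 165--201.

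\bibitem{Olsson} M. Olsson, \emph{(Log) twisted curves}, Compos. Math. 143 (2007), 476--494.

\bibitem{SolisLoop} P. Solis, \emph{A wonderful embedding of the loop group}, arXiv:1208.1590.

\bibitem{Solis} P. Solis, \emph{A complete degeneration of the moduli of $G$-bundles on a curve}, arXiv:1311.6847.

\bibitem{SolisNodal} P. Solis, \emph{Nodal uniformization of $G$-bundles}, arXiv:1608.05681.

\bibitem{Steinberg} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. Inst. Hautes \'Etudes Sci. 25 (1965), 49--80.

\end{thebibliography}

\end{document}
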